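\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\title{The natural solutions of the Yang-Baxter equation\\ on skew lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of terms that define a set-theoretic solution of the Yang-Baxter equation on every skew lattice. Although there are infinitely many inequivalent binary terms, there are exactly $56$ such solutions, and every other pair fails on a finite skew lattice. The proof rests on a description of the free right handed skew lattice on two generators by means of trees. We also solve the corresponding problem for distributive and cancellative skew lattices.
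\end{abstract}

\section*{Introduction}

Following a proposal of Drinfeld \cite{Dr}, much of the work on the Yang-Baxter equation concerns its set-theoretic form. A map $r:S\times S\to S\times S$ is a \emph{set-theoretic solution}, or just a \emph{solution}, if
\begin{equation}\label{ybe}
r_1r_2r_1=r_2r_1r_2,\qquad\text{where } r_1=r\times\id,\quad r_2=\id\times r.
\end{equation}
Write $r(x,y)=(p(x,y),q(x,y))$. The solution is \emph{idempotent} if $r^2=r$. It is \emph{left non-degenerate} if all maps $p(x,-)$ are bijective, and \emph{non-degenerate} if all maps $q(-,y)$ are bijective as well. The twist $\tau(x,y)=(y,x)$ is a non-degenerate solution.

Solutions are often given by formulas in the operations of an algebra. For instance, $(x\land y,x\lor y)$ is a solution on every distributive lattice, see \cite{Le}. Cvetko-Vah and Verwimp \cite{CV} brought skew lattices into the subject. Their main theorem states that $((x\land y)\lor x,y)$ is an idempotent solution on an arbitrary skew lattice. They obtain the same conclusion for the lower and upper update operations of \cite{CP}.

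Here we find all formulas that give a solution on an arbitrary skew lattice. A \emph{natural solution} on a variety is a pair $(p,q)$ of binary terms that satisfies \eqref{ybe} on every member of the variety. Two pairs are identified if they define the same map on every member. By evaluating at free generators, one sees that a natural solution is the same thing as a choice of a solution on each member that commutes with all homomorphisms. Functorial constructions of solutions are discussed in \cite{ACM}. For groups, the corresponding classification problem goes back to Wada \cite{Wa} and was solved by Ito \cite{It}. For skew lattices it is not a finite check, since Leech \cite{L2} showed that the free skew lattice on two generators is infinite.

To state the answer, let $U_0=\id$ and
\begin{align*}
U_1(x,y)&=((x\land y)\lor x,\ y), & U_2(x,y)&=(x,\ (y\land x)\lor y),\\
U_3(x,y)&=(x\land (y\lor x),\ y), & U_4(x,y)&=(x,\ y\land (x\lor y)).
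\end{align*}
The \emph{mirror image} $\bar t$ of a term $t$ is $t$ read from right to left, and $\overline{(p,q)}=(\bar p,\bar q)$. For example, $\bar U_1(x,y)=(x\lor(y\land x),y)$.

\begin{main}
There are exactly $56$ natural solutions on the variety of skew lattices:
\begin{itemize}
\item[(a)] the three maps $(y,x)$, $(x,x)$ and $(y,y)$;
\item[(b)] the $25$ maps $U_i\circ\bar U_j$, where $0\le i,j\le 4$;
\item[(c)] the $24$ maps $(x,t)$, $(t,y)$ and $(t,t)$, where $t$ is one of $x\diamond y$, $y\diamond x$, $x\diamond y\diamond x$, $y\diamond x\diamond y$ and $\diamond\in\{\land,\lor\}$;
\item[(d)] the four maps $(x\diamond y\diamond x,\,x)$ and $(y,\,y\diamond x\diamond y)$, where $\diamond\in\{\land,\lor\}$.
\end{itemize}
Every other pair of terms fails to be a solution on some finite skew lattice.
\end{main}

The solution in the main theorem of \cite{CV} is $U_1$, and the lower update solution is $U_1\circ\bar U_1$. It is not hard to check that the listed maps are solutions. The substance of the theorem is that there are no others.

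Section 1 collects the necessary background and reduces the problem to right handed skew lattices. Section 2 contains the constructions on which we test the equation. In Section 3 we describe the free right handed skew lattice on two generators and show that it is residually finite. In Section 4 we find all terms that satisfy each of three auxiliary identities, and in Section 5 we prove the Main Theorem. The last section classifies the natural solutions on distributive and cancellative skew lattices, a variety that contains all skew lattices in rings.

\section{Preliminaries}

\subsection{Skew lattices}
A \emph{skew lattice} is a set with two associative and idempotent operations satisfying
\[
x\land(x\lor y)=x=x\lor(x\land y),\qquad (x\land y)\lor y=y=(x\lor y)\land y.
\]
We recall some results of Leech \cite{L1}, see also \cite{L3}. Put $u\preceq v$ if $u\land v\land u=u$, and $u\le v$ if $u\land v=u=v\land u$. The first relation is a preorder and the second is a partial order. The equivalence $\DD$ associated with $\preceq$ is a congruence, and $S/\DD$ is the maximal lattice image of $S$. We write $\DD_u$ for the class of $u$.

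A skew lattice is \emph{right handed} if $u\land v=v$ whenever $u\,\DD\,v$, and \emph{left handed} if $u\land v=u$ whenever $u\,\DD\,v$. Both conditions define varieties. Every skew lattice $S$ is a subdirect product of its right handed quotient $S/\LL$ and its left handed quotient $S/\RR$.

In a right handed skew lattice we write $uv$ for $u\land v$ and $u+v$ for $u\lor v$. Then $uvu=vu$, $u+v+u=u+v$, and
\begin{equation}\label{dual}
u\preceq v\iff vu=u\iff v+u=v,\qquad u\le v\iff uv=u\iff u+v=v.
\end{equation}
In particular $uv\le v$ and $u\le u+v$. Conversely, two associative and idempotent operations for which $vu=u\Leftrightarrow v+u=v$ and $uv=u\Leftrightarrow u+v=v$ satisfy the absorption laws.

\begin{lemma}\label{basic}
The following hold in a right handed skew lattice.
\begin{itemize}
\item[(i)] If $u\le v$ and $uw\,\DD\,vw$, then $uw=vw$.
\item[(ii)] If $w\le u$, $w\le v$ and $w\,\DD\,uv$, then $uv=vu=w$.
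\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $vw\preceq u$, so $uw=u(vw)=vw$. In (ii), $w=w(uv)=uv$, and likewise $w=vu$.
\end{proof}

\subsection{Terms}
Let $F$ be the free right handed skew lattice on $x,y$. We call its elements terms. It has four $\DD$-classes,
\[
M=\DD_{xy},\qquad X=\DD_x,\qquad Y=\DD_y,\qquad J=\DD_{x+y}.
\]
The \emph{type} of a pair $(p,q)$ is $(\DD_p,\DD_q)$. Let $R=\{x,y\}$ be the skew lattice with $uv=v$ and $u+v=u$. The \emph{colour} of a term is its value in $R$. Terms that are comparable under $\le$ have the same colour.

If $u$ and $v$ \emph{commute}, meaning that $uv=vu$ and $u+v=v+u$, then they generate a lattice, so $t(u,v)$ depends only on the class of $t$. For elements comparable under $\preceq$, put $u[v]=uv$ if $u\preceq v$, and $u[v]=v+u$ if $v\preceq u$. Thus $u[v]=v$ when $u\,\DD\,v$.

\begin{lemma}\label{comp}
Let $u,v$ be comparable under $\preceq$ and let $t\in F$. If $t(u,v)\in\DD_u$, then $t(u,v)$ is $u$ or $u[v]$ according as $t$ has colour $x$ or $y$. If $t(u,v)\in\DD_v$, then it is $v[u]$ or $v$ according as $t$ has colour $x$ or $y$.
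\end{lemma}

\begin{proof}
By symmetry let $u\preceq v$. The assignment $(0,x)\mapsto u$, $(0,y)\mapsto uv$, $(1,x)\mapsto u+v$, $(1,y)\mapsto v$ is a homomorphism on the product of the lattice $\{0<1\}$ with $R$. Indeed, $uv(u+v)=u$ and $uv+u+v=v$, and the other cases are immediate from \eqref{dual}. Now evaluate $t$ at $((0,x),(1,y))$.
\end{proof}

The \emph{dual} of a term is obtained by replacing every $st$ by $t+s$ and every $s+t$ by $ts$. The same replacement turns a right handed skew lattice into a right handed skew lattice. The \emph{flip} of $r=(p,q)$ is $\tau r\tau=(q(y,x),p(y,x))$. Both operations preserve the property of being a solution on all right handed skew lattices, or on all finite ones. They divide the $16$ types into seven orbits:
\begin{equation}\label{types}
\begin{array}{c|ccccccc}
\text{representative}&(X,Y)&(Y,X)&(X,X)&(X,M)&(M,X)&(M,M)&(M,J)\\ \hline
\text{size of the orbit}&1&1&2&4&4&2&2
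\end{array}
\end{equation}

\begin{lemma}\label{red}
Let $\mathcal V$ be a variety of skew lattices whose identities are closed under mirror images. Then $r\mapsto(\bar r,r)$ is a bijection from the natural solutions on $\mathcal V$ onto the ordered pairs of natural solutions of equal type on the right handed members of $\mathcal V$.
\end{lemma}

\begin{proof}
By the subdirect decomposition, an identity holds in $\mathcal V$ if and only if it and its mirror image hold in the right handed members. So the map is well defined and injective. If $r'=(p',q')$ and $r''=(p'',q'')$ have the same type, then $(\bar p'\land p'',\bar q'\land q'')$ equals $\bar r'$ on left handed skew lattices and $r''$ on right handed ones. This gives surjectivity.
\end{proof}

\section{Constructions}

All skew lattices in Sections 2--4 are right handed.

\subsection{Skew chains}

\begin{lemma}\label{chain}
Let a set $S$ be partitioned into totally ordered levels, and let $\preceq$ and $\prec$ compare levels. Put $vu=u$ and $v+u=v$ for $u\preceq v$. For $u\prec v$, let $uv$ be given on the level of $u$ and $u+v$ on the level of $v$. Suppose that
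\begin{itemize}
\item[(i)] $uv=u$ if and only if $u+v=v$, for $u\prec v$;
\item[(ii)] $(uv)w=uw$ for $u\prec w\preceq v$, and $u+(v+w)=u+w$ for $v\preceq u\prec w$;
\item[(iii)] both operations are associative on triples $u\prec v\prec w$.
\end{itemize}
Then $S$ is a skew lattice whose $\DD$-classes are the levels.
\end{lemma}

\begin{proof}
If $v\preceq u$, then $(uv)w=vw=u(vw)$. If $w\preceq u\prec v$, both sides are $w$. The remaining cases are (ii) and (iii). The join is treated dually, and absorption follows from (i) and the remark after \eqref{dual}.
\end{proof}

The next example restates Leech's description of skew lattices with two $\DD$-classes by cosets and coset bijections \cite{L2}.

\begin{example}\label{prim}
For a finite set $I$, let $K_I$ be the complete bipartite graph with parts $\{M_i\}_{i\in I}$ and $\{J_i\}_{i\in I}$. Let $\Delta\to K_I$ be a covering of graphs, not necessarily connected, and denote its fibres by $M_i,J_i$ as well. Take $\bigcup M_i$ as the lower level and $\bigcup J_i$ as the upper level. For $m\prec j$, let $mj$ be the neighbour of $j$ in the fibre of $m$, and let $m+j$ be the neighbour of $m$ in the fibre of $j$. Lemma \ref{chain} gives a skew lattice $P(\Delta)$, in which $m<j$ if and only if $m$ and $j$ are adjacent.
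\end{example}

\begin{example}\label{H}
Let $H$ have the levels $H_0=\{1,2\}\times\ZZ^2$, $H_1=\ZZ^4$ and $H_2=\ZZ^2$, in increasing order. For $m=(c,k,h)\in H_0$, $a=(k_1,k_2,l,g)\in H_1$ and $j=(l',g')\in H_2$, put
\begin{align*}
ma&=(c,\,k_c,\,g-k_cl), & m+a&=(k_1',\,k_2',\,l,\,h+kl),\\
mj&=(c,\,k,\,g'-kl'), & m+j&=(l',\,h+kl'),\\
aj&=(k_1,\,k_2,\,l',\,g'), & a+j&=(l,\,g).
\end{align*}
Here $k_1',k_2'$ are determined by $k_c'=k$ and $k_2'-k_1'-(h+kl)=k_2-k_1-g$.

We check the conditions of Lemma \ref{chain}. Both equations in (i) say that $k=k_c$ and $g=h+kl$ for $(m,a)$, that $g'=h+kl'$ for $(m,j)$, and that $j=(l,g)$ for $(a,j)$. The meets $ma$, $mj$, $aj$ depend on their left factor only through $c$, $(c,k)$, $(k_1,k_2)$, respectively. The joins $m+a$ and $m+j$ depend on their right summand only through $(l,k_2-k_1-g)$ and $l'$, and $a+j$ does not depend on $j$. These data are preserved as (ii) requires. Finally, $(ma)j=(c,k_c,g'-k_cl')=m(aj)$ and $(m+a)+j=(l,h+kl)=m+(a+j)$. Hence $H$ is a skew lattice.
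\end{example}

\subsection{Adjoining classes}
Let $P$ be a skew lattice with two $\DD$-classes $P^-<P^+$. A \emph{$P$-set} is a non-empty set $A$ with maps $\mu:A\to P^-$ and $\iota:A\to P^+$, and with elements $m+a$ and $aj$ of $A$ given for all $m\in P^-$, $a\in A$, $j\in P^+$, such that
\begin{align*}
\mu(m+a)&=m, & \iota(m+a)&=m+\iota(a), & m+(m'+a)&=m+a, & \mu(a)+a&=a,\\
\iota(aj)&=j, & \mu(aj)&=\mu(a)j, & (aj')j&=aj, & a\,\iota(a)&=a.
\end{align*}
A \emph{flag} is a pair $(m,j)$ with $m<j$ in $P$. The axioms imply that $(\mu(a),\iota(a))$ is a flag, which we call the flag of $a$. The set $E(P)$ of all flags is a $P$-set, with $m'+(m,j)=(m',m'+j)$ and $(m,j)j'=(mj',j')$.

\begin{proposition}\label{adjoin}
Let $S$ be a skew lattice with a least class $P^-$ and a greatest class $P^+\ne P^-$. Let $P=P^-\cup P^+$, let $A$ be a $P$-set and let $T$ be a skew lattice. Put $aa'=a'$ and $a+a'=a$ on $A$, and give $A\times T$ the product operations. For $u=(a,t)\in A\times T$ and $s\in S$ define
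\[
\begin{array}{lll@{\qquad}lll}
us=(as,t),& su=u &(s\in P^+),& s+u=(s+a,t),& u+s=u&(s\in P^-),\\
us=\mu(a)s,& su=\mu(a)&(s\notin P^+),& s+u=s+\iota(a),& u+s=\iota(a)&(s\notin P^-).
\end{array}
\]
Then the disjoint union of $S$ and $A\times T$ is a skew lattice, whose $\DD$-classes are those of the two parts. The only elements of $S$ that are comparable with $(a,t)$ under $\le$ are $\mu(a)$ and $\iota(a)$.
\end{proposition}

\begin{proof}
The map that fixes $S$ and sends $(a,t)$ to $\mu(a)$ preserves meets. If one of three factors lies in $S\setminus P^+$, then both bracketings of their meet lie in $S$, so they agree. Suppose instead that all three factors lie in $P^+\cup(A\times T)$, not all in $P^+$. For either bracketing, the $T$-coordinate is the meet of the $T$-coordinates that occur. The $A$-coordinate is the last $A$-coordinate that occurs, multiplied by the third factor if this lies in $P^+$. So the meet is associative, and dually so is the join.

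Each of $us=u$ and $u+s=s$ means that $s=\iota(a)$. Each of $su=u$ and $s+u=s$ means that $s\in P^+$. These statements and their duals give the absorption laws and the remaining assertions.
\end{proof}

When $T$ has one element we speak of \emph{adjoining} $A$. We write $D(P;A,B)$ for the result of adjoining two $P$-sets $A$ and $B$ to $P$, one after the other. For $a\in A$ and $b\in B$ we then have
\begin{equation}\label{diamond}
ba=\mu(a),\qquad a+b=\iota(a),\qquad ab=\mu(b),\qquad b+a=\iota(b).
\end{equation}

\subsection{Truncation and twisting}
One can always adjoin a new least element $0$ or a new greatest element $1$ to a skew lattice. We need two more modifications.

\begin{lemma}\label{modify}
Let $S$ be a skew lattice.
\begin{itemize}
\item[(i)] Take the product of $S$ with the four-element Boolean lattice $\{0,\alpha,\beta,1\}$. Replace $S\times\{1\}$ by a single element $1$ which is neutral for meets and absorbing for joins. The result $S^\dagger$ is a skew lattice.
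\item[(ii)] Let $\theta$ be an automorphism of the poset $(S,\le)$ that maps each $\DD$-class onto itself. Then $S$ is a skew lattice for the original meet and the new join $u\oplus v=\theta^{-1}(\theta u+\theta v)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the meet semigroup is a subsemigroup of the product with an identity adjoined, and the join semigroup is a Rees quotient of the product. In (ii), $\oplus$ is isomorphic to $+$. In both cases the equivalences \eqref{dual} remain valid.
\end{proof}

The skew lattice $R^\dagger$ is one of the known seven-element non-symmetric skew lattices, see \cite{L3}.

\section{The free right handed skew lattice on two generators}

Let $A$ be a $P$-set. Put $a*m=m+a$ for $m\in P^-$ and $a*j=aj$ for $j\in P^+$, and let words $w=(s_1,\dots,s_n)$ over $P$ act letter by letter. We call $w$ \emph{reduced at $a$} if its letters alternate between $P^-$ and $P^+$, and no $s_i$ is an entry of the flag of $a*(s_1,\dots,s_{i-1})$. This condition depends only on the flag of $a$.

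The axioms give the following \emph{reduction rule}. Let $w$ be reduced at $a$ and let $s\in P$. Let $w'$ be $w$ without its last letter if that letter is in the class of $s$, and let $w'=w$ otherwise. If $s$ is an entry of the flag of $a*w'$, then $(a*w)*s=a*w'$. If not, then $(a*w)*s=a*(w',s)$, and $(w',s)$ is reduced. In particular:
\begin{equation}\label{rule}
\parbox{0.86\textwidth}{Applying one letter changes the length of a reduced word by at most one. The first letter can change, appear or disappear only if both the old and the new word have length at most one.}
\end{equation}

Now let $P=P(\Delta)$. Let $\Gamma(P)$ be the connected bipartite multigraph obtained from $\Delta$ by identifying the vertices of each fibre. Its edges are the flags. The edges at the fibre of $j\in P^+$ are the flags $(m,m+j)$, one for each $m\in P^-$, and dually.

It follows that the edge set of any covering of $\Gamma(P)$ is a $P$-set. The flag of an edge $a$ is its image in $\Gamma(P)$. The edge $m+a$ is the unique one that shares its upper endpoint with $a$ and has $\mu$-value $m$, and $aj$ is defined dually. Reduced words at $a$ correspond to paths without backtracking whose first edge is $a$. Let $W(P)$ be the edge set of the universal covering of $\Gamma(P)$. Since this graph is a tree, for every $a\in W(P)$
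\[
\text{each element of $W(P)$ equals $a*w$ for exactly one word $w$ reduced at $a$.}
\]

For a finite set $I$, let $\Delta$ be the disjoint union of copies $\Delta_i$, $i\in I$, of the universal covering of $K_I$. In $\Delta_i$ fix an edge $e_i=(m_i,j_i)$ over the edge $M_iJ_i$. Put $P_I=P(\Delta)$ and $D_I=D(P_I;W,W')$, where $W$ and $W'$ are two copies of $W(P_I)$. We write $P_2,D_2$ for $I=\{x,y\}$ and $P_3,D_3$ for $I=\{x,y,z\}$. In $P_2$ the trees $\Delta_x$ and $\Delta_y$ are two-way infinite paths, which we call \emph{lines}. Choose $x\in W$ with flag $e_x$ and $y\in W'$ with flag $e_y$. In $D_3$ choose also $z\in W'$ with flag $e_z$.

\begin{theorem}\label{free}
The homomorphism $\eta:F\to D_2$ with $x\mapsto x$ and $y\mapsto y$ is an isomorphism.
\end{theorem}

\begin{proof}
By \eqref{diamond}, $\eta$ sends the elements $\hat m_x=yx$, $\hat j_x=x+y$, $\hat m_y=xy$, $\hat j_y=y+x$ of $F$ to $m_x,j_x,m_y,j_y$. The latter generate $P_2$, because the neighbours of an upper vertex $j$ are $m_xj$ and $m_yj$, and dually. Since $W$ and $W'$ consist of the elements $x*w$ and $y*w$, the map $\eta$ is onto.

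Define $\varphi:P_2\to F$ by $\varphi(m_i)=\hat m_i$, $\varphi(j_i)=\hat j_i$, and by requiring
\[
\varphi(m)=\hat m_k\varphi(j),\qquad \varphi(j)=\varphi(m)+\hat j_l
\]
for every edge $(m,j)$ with $m\in M_k$ and $j\in J_l$. This can be done by induction along the two lines. The equations hold on $e_x$ and $e_y$. If $\varphi(m)=\hat m_kj'$ is already defined, where $j'\in J$, use the second equation to define $\varphi(j)$. Then $\hat m_k\varphi(j)=\varphi(m)\varphi(j)=\varphi(m)$, which is the first equation. The step from $j$ to $m$ is dual. For arbitrary $m\in M_k$ and $j\in P_2^+$ we get $\varphi(m)\varphi(j)=\hat m_k\varphi(j)=\varphi(mj)$, and dually. So $\varphi$ is a homomorphism, and $\eta\varphi=\id$ because this holds on generators. We identify $P_2$ with its image in $F$.

Let $A$ and $B$ be the closures of $\{x\}$ and $\{y\}$ in $F$ under the maps $u\mapsto m+u$ and $u\mapsto uj$, where $m\in P_2^-$ and $j\in P_2^+$. We claim that
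\[
ua=ya\qquad\text{for all } a\in A \text{ and } u\in P_2^-\cup B.
\]
Every element of $P_2^-$ has the form $yxj$ or $xyj$, and $yxja=ya=xyja$. The claim for $B$ follows by induction, since $(bj)a=ba$, and $(m+b)a=ma$ by Lemma \ref{basic}(i).

Put $\mu(a)=ya$. Then $\mu(m+a)=m(m+a)=m$ and $\mu(aj)=\mu(a)j$, so $\mu(A)\subseteq P_2^-$. With the dual statements for $\iota(a)=a+y$, this makes $A$ a $P_2$-set, and the same holds for $B$. The claim, its dual and their analogues for $B$ show that $P_2\cup A\cup B$ is closed under both operations. It therefore equals $F$. By the reduction rule, every element of $A$ is $x*w$ with $w$ reduced, and distinct reduced words give distinct elements of $W$. So $\eta$ is injective on $A$, and likewise on $B$.
\end{proof}

From now on we identify $F$ with $D_2$. Thus $m_x=yx$, $m_y=xy$, $j_x=x+y$, $j_y=y+x$, and the vertices of $\Delta_i$ have colour $i$. We record three consequences.
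\begin{itemize}
\item[(F1)] For every $m\in M$ we have $mx=yx$ and $my=xy$.
\item[(F2)] The element $y^\circ=(m_x+y)j_x$ of $Y$ has flag $e_x$. So it commutes with $x$, and $p(x,y^\circ)=x$ for all $p\in X$.
\item[(F3)] If a map $\varphi$ on $F$ satisfies $\varphi(m_xj)=\varphi(m_yj)$ for all $j\in J$, then it is constant on $M\cap\Delta_x$ and on $M\cap\Delta_y$. Indeed, consecutive lower vertices of a line have the form $m_xj$, $m_yj$.
\end{itemize}

\begin{lemma}\label{eval}
Let $a\in W$ and $b\in W'$ in $D_I$. The evaluation $t\mapsto t(a,b)$ maps $M_x,J_x,M_y,J_y$ into the fibres of $\mu(a),\iota(a),\mu(b),\iota(b)$, respectively.

Suppose that the flags of $a$ and $b$ lie in different components of $\Delta$ and over disjoint edges of $K_I$. Then the evaluation is injective and takes words reduced at $x$ to words reduced at $a$. It maps the two lines of $P_2$ onto the lines through these flags that cover the $4$-cycle spanned by those two edges.
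\end{lemma}

\begin{proof}
By \eqref{diamond}, the evaluation sends $e_x$ and $e_y$ to the flags of $a$ and $b$. The first assertion follows, since $M_i=m_iJ$ and $J_i=M+j_i$ in $F$. Edges go to edges. Under the additional hypothesis the two lines are therefore mapped without backtracking into two different trees. So the evaluation is injective on $P_2$. It commutes with $\mu$, $\iota$ and $*$, hence it takes distinct reduced words to distinct reduced words.
\end{proof}

\begin{lemma}\label{rf}
Every finite subset of $D_I$ is mapped injectively by a homomorphism into a finite skew lattice $D(\tilde P;\tilde A,\tilde B)$ that sends $P_I,W,W'$ into $\tilde P,\tilde A,\tilde B$, respectively.
\end{lemma}

\begin{proof}
Free groups are residually finite. Hence any finite part of the universal covering of a finite connected graph embeds in some finite intermediate covering.

Write the given elements of $W$ and $W'$ as reduced words at fixed base points. Let $\Sigma\subset P_I$ consist of the given elements of $P_I$ and of the entries of the flags of all initial segments of these words. Choose a covering map from $\Delta$ onto a finite covering $\tilde\Delta$ of $K_I$ that is injective on $\Sigma$. It is a homomorphism from $P_I$ onto $\tilde P=P(\tilde\Delta)$. The induced graph map $\Gamma(P_I)\to\Gamma(\tilde P)$ lifts to the universal coverings. The resulting map $W(P_I)\to W(\tilde P)$ commutes with $\mu$, $\iota$ and $*$, and by the choice of $\Sigma$ our words remain reduced and distinct. Finally, take for $\tilde A$ and $\tilde B$ the edge sets of finite coverings of $\Gamma(\tilde P)$ in which the corresponding edges stay distinct.
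\end{proof}

\section{Three identities}

Throughout this section $p\in X$, and $p=x*(s_1,\dots,s_n)$ is its reduced form. The hypotheses below concern finite skew lattices only. By Lemma \ref{rf} they carry over to $F$ and $D_3$.

In $D_3$, let $P_{xy}$ be the image of $P_2$ under evaluation at $(x,y)$. Let $\ell_y$ and $\ell_z$ be the images of the line $\Delta_x$ of $P_2$ under evaluation at $(x,y)$ and at $(x,z)$. Suppose that the flag $e$ of $a\in W$ is an edge of $\ell_y$ over $M_xJ_x$. Two lines in a tree have a connected intersection. So, by Lemma \ref{eval}, the image of $P_2$ under evaluation at $(a,z)$ meets $P_{xy}$ exactly in the endpoints of $e$. For $n\ge1$ we have $s_1\notin\{m_x,j_x\}$, and hence
\begin{equation}\label{new}
s_1(a,z)\notin P_{xy}.
\end{equation}
Taking $a=x$ gives $s_1(x,y)\neq s_1(x,z)$ and $\ell_y\cap\ell_z=e_x$.

\begin{proposition}\label{idA}
Let $p$ have colour $x$. If $p(p(x,y),z)=p(p(x,z),y)$ holds in all finite skew lattices whenever $y\,\DD\,z$, then $p=x$.
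\end{proposition}

\begin{proof}
We work in $D_3$ and put $x'=p(x,y)$, $x''=p(x,z)$. If $\mu(p)\in M_y$, then $\mu(p(x',z))\in M_z$ and $\mu(p(x'',y))\in M_y$ by Lemma \ref{eval}, which is impossible. So $\mu(p)\in M_x$, and dually $\iota(p)\in J_x$. Thus the flag $e'$ of $x'$ is an edge of $\ell_y$ over $M_xJ_x$.

Suppose that $n\ge2$. The reduced word of $x'$ at $x$ is $(s_1(x,y),\dots,s_n(x,y))$, and the flags of its initial segments lie in $P_{xy}$. We reach $p(x',z)$ by applying the $n$ letters $s_i(x',z)$. By \eqref{new} and the reduction rule, the first of them does not shorten the word. So each of the $n$ letters is applied to a word of length at least two. By \eqref{rule}, the reduced word of $p(x',z)$ begins with $s_1(x,y)$. Symmetrically, that of $p(x'',y)$ begins with $s_1(x,z)$, a contradiction.

Suppose that $n=1$. Comparing flags gives $s_1(x',z)=s_1(x'',y)$. The edges $e'$ and $e_x$ are distinct and lie over the same edge, so they are disjoint. The vertex $s_1(x',z)$ lies on a line that meets $\ell_y$ exactly in $e'$. Hence the shortest path from $e_x$ to this vertex leaves $e_x$ along $\ell_y$. Symmetrically it leaves along $\ell_z$, contradicting $\ell_y\cap\ell_z=e_x$.
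\end{proof}

The second identity characterizes the two update operations.

\begin{proposition}\label{idB}
If $p(p(x,y),z)=p(x,z)$ holds in all finite skew lattices whenever $y\,\DD\,z$, then $p$ is one of $x$, $xy+x$ and $x(y+x)$.
\end{proposition}

\begin{proof}
Let $n\ge1$. In $D_3$ the reduced words of $p(x,y)$ and $p(x,z)$ have length $n$ and different first letters. By \eqref{rule}, passing from one to the other takes at least $(n-1)+1+(n-1)$ letters. The identity does it with $n$ letters, so $n=1$. Write $p=x*s$. By duality, it suffices to show that $s=m_y$ if $s\in M$ has colour $y$, and to exclude the case that $s\in J$ has colour $x$.

Adjoin $E=E(H_0\cup H_2)$ to the skew lattice $H$ of Example \ref{H}. Reducing the integer coordinates modulo large integers shows that the result is residually finite, so the hypothesis holds in it. For $a\in H_1$ and $e=(m,j)\in E$, evaluation at $(a,e)$ sends $m_x,m_y,j_x,j_y$ to $ma,\,m,\,a+j,\,j$. These have the form
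\[
(c,k,\cdot),\qquad (c,k',\cdot),\qquad (l,\cdot),\qquad (l',\cdot),
\]
and all elements of $M_x,M_y,J_x,J_y$ are sent to elements of the same respective forms. We use two observations.
\begin{itemize}
\item[(1)] If $k=k'$, then by (F3) the evaluation is constant on $M\cap\Delta_x$ and on $M\cap\Delta_y$.
\item[(2)] If $k\ne k'$ and $l\neq l'$, then it is injective on each line. Indeed, four steps along a line in a fixed direction always add the same number $\pm(k-k')(l-l')$ to the last coordinate.
\end{itemize}

Let $s\in M$ have colour $y$. Take
\[
a=(0,0,0,0),\qquad e=((1,0,1),(0,1)),\qquad f=((2,0,0),(1,0)).
\]
By (1), $a':=p(a,e)=(1,0,1)+a=(0,1,0,1)$ and $p(a,f)=(2,0,0)+a=a$. The identity gives $s(a',f)+a'=a$. So $s(a',f)$ lies below $a$ and has first coordinate $2$, whence $s(a',f)=(2,0,0)=m_y(a',f)$. At $(a',f)$ the values of $m_x,m_y,j_x,j_y$ are $(2,1,1)$, $(2,0,0)$, $(0,1)$, $(1,0)$. So (2) applies, and $s=m_y$.

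Let $s\in J$ have colour $x$. Take $a=(0,1,0,0)$ and $e=((1,1,0),(1,1))$. Observation (2) applies to $(a,e)$, and $s\ne j_x$. Hence $s(a,e)=(l,g)\ne(0,0)$, and $a':=p(a,e)=(0,1,l,g)$. For $c=1,2$, the flag $f_c=((c,c-1,0),(0,0))$ commutes with $a$. Therefore $p(a',f_c)=p(a,f_c)=a$, which forces $s(a',f_c)=(0,0)$. The vertex $s$ lies above a vertex of $M\cap\Delta_x$, so (1) gives
\[
(c,\;c-1,\;g-(c-1)l)=m_x(a',f_c)\le s(a',f_c)=(0,0).
\]
Thus $g=(c-1)l$ for both values of $c$. Then $(l,g)=(0,0)$, a contradiction.
\end{proof}

\begin{proposition}\label{idC}
If $p(x,p(y,z))=p(x,y)$ holds in all finite skew lattices, then $p=x$.
\end{proposition}

\begin{proof}
Evaluation in $R$ shows that $p$ has colour $x$. Suppose that $n\ge1$. By duality we may assume that $s_1\in M$. Use Lemma \ref{rf} to map $F$ to a finite $Q=D(P;A,B)$ so that the images $a_i\in A$ of $x*(s_1,\dots,s_i)$, $0\le i\le n$, are distinct. Let $b,b^\circ\in B$ be the images of $y,y^\circ$. Then
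\begin{equation}\label{Q}
p(a_0,b)=a_n\ne a_0=p(a_0,b^\circ)\qquad\text{in } Q.
\end{equation}

Let $T=\{(v,v')\in Q\times Q: v\,\DD\,v'\}$. The map $\sigma(v,v')=(v',v)$ is an automorphism of $T$ that preserves each $\DD$-class. Adjoin $B$ and then $A\times T$ to $P$, as in Proposition \ref{adjoin}. Let $\theta(a_1,t)=(a_1,\sigma t)$ for $t\in T$, and let $\theta$ fix all other elements. By the last assertion of Proposition \ref{adjoin}, $\theta$ satisfies the hypothesis of Lemma \ref{modify}(ii). We work in the finite skew lattice with the twisted join $\oplus$. Put
\[
t=(b,b^\circ),\qquad u=(a_0,(a_0,a_0)),\qquad v=(a_0,t),\qquad v'=p(v,b).
\]

The meets and joins of $v$ and $b$ are the same elements of $P$ as those of $a_0$ and $b$ in $Q$. So the letters $s_i(v,b)$ equal $s_i(a_0,b)$. The first letter acts by a join and takes $v$ to $\theta^{-1}(a_1,t)=(a_1,\sigma t)$. The second, if there is one, acts by a meet. No later step involves $a_1$. Hence $v'=(a_n,\sigma t)$.

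Let $\pi:A\times T\to Q$ select the first entry of the $T$-coordinate. It preserves meets, and it is a homomorphism on the subalgebra $(A\setminus\{a_1\})\times T$. Thus $\pi(p(u,v))=p(a_0,b)=a_n$. We show that $\pi(p(u,v'))=a_0$, which contradicts the identity.

If $n\ge2$, then $a_n\ne a_1$, and $\pi(p(u,v'))=p(a_0,b^\circ)=a_0$ by \eqref{Q}. Let $n=1$. The map $w\mapsto\pi(w(u,v'))$ on $F$ preserves meets, and it sends both $m_x$ and $m_y$ to $b^\circ a_0=a_0b^\circ=\mu(a_0)$. By (F3), $\pi(s_1(u,v'))=\mu(a_0)$. The projection $A\times T\to A$ is a homomorphism also for $\oplus$, and $s_1$ has colour $x$, so $s_1(u,v')\in\{a_0\}\times T$. Therefore
\[
\pi(p(u,v'))=\pi(s_1(u,v')\oplus u)=\mu(a_0)+a_0=a_0.\qedhere
\]
\end{proof}

\section{Natural solutions on general skew lattices}

We first draw the consequences of \eqref{ybe} for triples that contain a least or a greatest element.

\begin{lemma}\label{zeroone}
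Let $\mathcal K$ be a class of right handed skew lattices that contains $R$ and is closed under adjoining $0$ and $1$. Let $r=(p,q)$ be a solution on every member of $\mathcal K$. Then the following hold, where the equations are identities of $\mathcal K$.
\begin{itemize}
\item[(i)] If $r$ has type $(X,Y)$ or $(X,M)$, then $r^2=r$.
\item[(ii)] If $r$ has type $(X,X)$ or $(X,M)$, then $p$ has colour $x$ and $p(x,p(y,z))=p(x,y)$. In the first case $q=x$. In the second case $q=xy$ or $q=yx$.
\item[(iii)] If $r$ has type $(M,X)$, then $r=(yx,x)$.
\item[(iv)] If $r$ has type $(M,M)$, then $r=(xy,xy)$ or $r=(yx,yx)$.
\end{itemize}
\end{lemma}

\begin{proof}
The values of $r$ on pairs containing $0$ or $1$ are determined by its type, and $r(u,u)=(u,u)$. We abbreviate $p(x,y),q(x,y)$ to $p,q$, and we use Lemma \ref{comp} and (F1) throughout.

(i) Here $r(u,0)=(u,0)$. So \eqref{ybe} at $(x,y,0)$ reads $(r^2(x,y),0)=(r(x,y),0)$.

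(ii) For type $(X,X)$, the triple $(x,0,y)$ gives $(r(x,p),q)=(x,x,x)$, so $q=x$. For type $(X,M)$, the triples $(x,1,y)$ and $(x,y,1)$ give, in view of (i),
\[
r(x,p)=(x,p)\qquad\text{and}\qquad r(q,y)=(q,q).
\]
If $q$ has colour $y$, then $q=q(q,y)=qy=xy$. If $q$ has colour $x$, then $p=q(x,p)=x$, and (i) gives $q=q(x,q)=qx=yx$.

For both types we found $p(x,p)=x$. Evaluating in $R$ shows that $p$ has colour $x$. The first coordinate of \eqref{ybe} is
\[
p\bigl(p(x,y),\,p(q(x,y),z)\bigr)=p(x,p(y,z)).
\]
Since $p(q(x,y),z)\preceq p(x,y)$, its left side equals $p(x,y)$.

(iii) The triple $(x,0,y)$ gives $(0,0,q)=(0,0,x)$. The first coordinate at $(x,y,1)$ then gives $p(p,x)=p$, so $p$ has colour $x$. The first coordinate at $(x,1,y)$ gives $p=p(x,p)=px=yx$.

(iv) The triples $(x,y,1)$, $(x,1,y)$ and $(1,x,y)$ give, in this order, the three equalities
\[
(r(p,q),q)=(p,r(q,y))=(r(x,p),q)=(p,r(p,q)).
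\]
Comparing the outer terms yields $p=q$. Hence $r(x,p)=r(p,y)=(p,p)$. If $p$ has colour $x$, then $p=px=yx$. Otherwise $p=py=xy$.
\end{proof}

\begin{lemma}\label{inv}
Let $S$ be obtained from $P_2$ by adjoining a $P_2$-set that contains an element $a$ with flag $e_x$. No map $r$ satisfying $r(u,v)=(vu,v+u)$ for all $v\preceq u$ is a solution on $S$.
\end{lemma}

\begin{proof}
At the triple $(j_y,a,m_y)$, the middle coordinates of the two sides of \eqref{ybe} are
\[
m_y(a+j_y)+aj_y\qquad\text{and}\qquad (m_y+a)(m_ya+j_y).
\]
Their images under $\iota$ are $m_yj_x+j_y$ and $m_x+j_y$. These are distinct, being the two ends of the path $m_yj_x+j_y,\ m_yj_x,\ j_x,\ m_x,\ m_x+j_y$ in the line $\Delta_x$.
\end{proof}

\begin{theorem}\label{rh}
For a pair $r=(p,q)$ of elements of $F$, the following are equivalent.
\begin{itemize}
\item[(1)] $r$ is a solution on every right handed skew lattice.
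\item[(2)] $r$ is a solution on every finite right handed skew lattice.
\item[(3)] Up to duality and flip, $r$ is one of
\[
(x,y),\quad (xy+x,y),\quad (y,x),\quad (x,x),\quad (x,xy),\quad (x,yx),\quad (yx,x),\quad (xy,xy).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(1). The maps $(x,y)$, $(y,x)$ and $(x,x)$ are solutions on any set. For the last four maps, both sides of \eqref{ybe} send $(x,y,z)$ to
\[
(x,xy,xyz),\qquad (x,yx,zyx),\qquad (zyx,yx,x),\qquad (xyz,xyz,xyz),
\]
respectively. The map $(p,y)$ with $p=xy+x$ is the solution of \cite{CV}; we include a short proof. If $y'\,\DD\,y$, then $p(x,y)y'=xyy'=xy'$ by Lemma \ref{basic}(i). So $p(p(x,y),y')=xy'+xy+x=p(x,y')$. It follows that both sides of \eqref{ybe} equal $(p(x,p(y,z)),p(y,z),z)$.

The implication (1)$\Rightarrow$(2) is trivial. Assume (2). By Lemma \ref{rf}, $r$ is also a solution on $F$. It suffices to treat the seven types in \eqref{types}. Lemma \ref{zeroone}, applied to the finite right handed skew lattices, settles the types $(X,X)$, $(X,M)$, $(M,X)$ and $(M,M)$ when combined with Proposition \ref{idC} and Lemma \ref{rf}. Three types remain.

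\emph{Type $(M,J)$.} At the three atoms $(u,v,w)$ of the five-element modular non-distributive lattice, the middle coordinates in \eqref{ybe} are $w$ and $u$. So this type does not occur.

\emph{Type $(Y,X)$.} The colours of $(p,q)$ are not $(x,y)$, by Lemma \ref{comp} and by Lemma \ref{inv} for the subalgebra $M\cup X\cup J$ of $F$. If they are $(y,y)$, then $r(u,v)=(v,u[v])$ for comparable $u,v$. The third coordinate of \eqref{ybe} at $(x,m_y,j_y)$ then gives $(m_y+x)j_y=m_y+xj_y$. This is false, because $(m_y,j_y)$ and $(j_y,m_y)$ are distinct words reduced at $x$. The colours $(x,x)$ are excluded by flipping.

So the colours are $(y,x)$, and $r(y,z)=(z,y)$ whenever $y\,\DD\,z$. For such $y,z$ the third coordinate of \eqref{ybe} reads $q(q(x,y),z)=q(q(x,z),y)$. Proposition \ref{idA} gives $q=x$. Applied to the flip of $r$, it gives $p=y$.

\emph{Type $(X,Y)$.} By Lemma \ref{zeroone}(i), $r$ is idempotent. To each $t\in X\cup Y$ attach three elements of $\{x,y\}$: its colour $\chi_0(t)$, and the indices $\chi_-(t),\chi_+(t)$ for which $\mu(t)\in M_{\chi_-(t)}$ and $\iota(t)\in J_{\chi_+(t)}$. Regard $\kappa_\epsilon=(\chi_\epsilon(p),\chi_\epsilon(q))$ as a pair of terms, for $\epsilon\in\{0,-,+\}$.

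Suppose first that all three $\kappa_\epsilon$ equal $(x,y)$. By Lemma \ref{eval}, the endomorphism $t\mapsto t(p,q)$ of $F$ is injective. It is also idempotent, since $r^2=r$. So it is the identity, and $r=(x,y)$.

Otherwise we may assume that $\kappa_\epsilon\ne(x,y)$ for some $\epsilon\in\{0,-\}$, as duality exchanges $\kappa_-$ and $\kappa_+$. We claim that every finite right handed skew lattice $V$ is a subalgebra of a finite right handed skew lattice $S$ with an injection $V\to S$, $v\mapsto v'$, such that
\begin{equation}\label{test}
r(u,v')=(s,t'),\quad\text{where }(s,t)=\kappa_\epsilon(u,v),\qquad\text{for all } u\,\DD\,v \text{ in } V.
\end{equation}
For $\epsilon=0$ take $S=V$ and $v'=v$. For $\epsilon=-$ take $S=V^\dagger$ from Lemma \ref{modify}(i), identify $v$ with $(v,\alpha)$, and put $v'=(v,\beta)$. Evaluation at $(u,v')$ sends all of $J$ to $1$. Hence it sends $M_x=m_xJ$ to $(u,0)$ and $M_y$ to $(v,0)$. The values of $p$ and $q$ lie in $\DD_u\times\{\alpha\}$ and $\DD_u\times\{\beta\}$, above the values of $\mu(p)$ and $\mu(q)$. So they have the same $V$-coordinates as those values, which proves \eqref{test}.

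Since $r$ is idempotent, \eqref{test} with $V=R$ excludes $\kappa_\epsilon=(y,x)$. After a flip if necessary, $\kappa_\epsilon=(y,y)$. Now take $x,y,z\in V$ with $y\,\DD\,z$. By \eqref{test}, equation \eqref{ybe} at $(x,y,z')$ becomes
\[
\bigl(p(p(x,y),z),\ q(p(x,y),z),\ z'\bigr)=\bigl(p(x,z),\ z,\ z'\bigr).
\]
By (F2), for given $x$ and $z$ we can choose $y\in\DD_z$ with $p(x,y)=x$. The second coordinates then give $q(x,z)=z$. So $q=y$ in $F$. The first coordinates and Proposition \ref{idB} show that $p$ is $x$, $xy+x$, or the dual term $x(y+x)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorems \ref{free} and \ref{rh}, the numbers of distinct right handed natural solutions of the seven types in \eqref{types} are $5,1,1,2,1,2,0$. By Lemma \ref{red}, the number of natural solutions on all skew lattices is
\[
5^2+1^2+2\cdot1^2+4\cdot2^2+4\cdot1^2+2\cdot2^2=56.
\]
The five right handed solutions of type $(X,Y)$ are $U_0,\dots,U_4$. Each $U_i$ is the identity on left handed skew lattices, where $x\land y\le x\le y\lor x$. So $U_i\circ\bar U_j$ equals $U_i$ on right handed and $\bar U_j$ on left handed skew lattices. This accounts for (b). The terms $x\land y$, $y\land x$, $x\land y\land x$, $y\land x\land y$ realize the four ways of choosing one of $x\land y$, $y\land x$ on each of the two sides, and similarly for joins. This accounts for (c). The maps in (a) and (d) are their own mirror images and restrict to the remaining right handed solutions.

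Finally, if $r$ is a solution on all finite skew lattices, then both $r$ and $\bar r$ satisfy Theorem \ref{rh}(2). Hence $r$ is a natural solution.
\end{proof}

Inspection of the list gives the following.

\begin{corollary}
Of the $56$ natural solutions on skew lattices, $51$ are idempotent. The others are the twist and the four maps in (d), which satisfy $r^3=r^2\neq r$. Only the identity and the twist are bijective on every skew lattice, and only the twist is non-degenerate on every skew lattice.
\end{corollary}

\section{Natural solutions on distributive and cancellative skew lattices}

A skew lattice is \emph{distributive} if it satisfies $x\land(y\lor z)\land x=(x\land y\land x)\lor(x\land z\land x)$ and the identity obtained by exchanging $\land$ and $\lor$. In the right handed case these identities read
\begin{equation}\label{dist}
(u+v)w=uw+vw,\qquad w+uv=(w+u)(w+v).
\end{equation}
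It is \emph{symmetric} if $x\land y=y\land x$ is equivalent to $x\lor y=y\lor x$. It is \emph{cancellative} if, for each $x$, both maps $y\mapsto(x\land y,x\lor y)$ and $y\mapsto(y\land x,y\lor x)$ are injective. Cancellative skew lattices are symmetric and form a variety, which contains every $S$ for which $S/\DD$ is a chain; see \cite{CKLS} and \cite[Section 5.3]{L3}. By \cite[Section 5]{CV}, the maps $(x\land y,y\lor x)$ and $(y\land x,x\lor y)$ are solutions on every distributive and cancellative skew lattice.

On such skew lattices the lower update $x\lfloor y\rfloor=(y\land x\land y)\lor x\lor(y\land x\land y)$ of \cite{CP} gives a solution in a second way.

\begin{proposition}\label{sd}
On a symmetric and distributive skew lattice, $r(x,y)=(y,x\lfloor y\rfloor)$ is a left non-degenerate solution.
\end{proposition}

\begin{proof}
Equation \eqref{ybe} amounts to $(x\lfloor y\rfloor)\lfloor z\rfloor=(x\lfloor z\rfloor)\lfloor y\lfloor z\rfloor\rfloor$. This identity is its own mirror image, so we may assume right handedness. Then $x\lfloor y\rfloor=xy+x$. Put
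\[
w=xyz,\qquad b=xz+x,\qquad c=yz+y,\qquad d=w+xy,\qquad e=w+xz.
\]
By \eqref{dist} the left side of the identity is $w+xz+xy+x=e+d+x$. The right side is $bc+b$.

The element $w$ lies below $d$, $e$ and $yz$. By Lemma \ref{basic}(ii) and symmetry, $d$ commutes with $e$ and with $yz$. Hence $d+c=yz+d+y=c$, that is, $d\le c$. Lemma \ref{basic}(ii) also gives $zc=yz$. Using \eqref{dist} and $w\le c$, we get
\[
bc=w+xc=(w+x)c=(w+x)(w+y)c=dc=d.
\]
Therefore $bc+b=d+xz+x=d+e+x=e+d+x$.
\end{proof}

\begin{theorem}\label{dc}
The natural solutions on the variety of distributive and cancellative skew lattices are the following, and they are pairwise distinct on this variety:
\begin{itemize}
\item[(i)] $(x,x)$, $(y,y)$ and the $28$ maps in parts (c) and (d) of the Main Theorem;
\item[(ii)] the $18$ maps $U_i\circ\bar U_j$ and $\tau\circ U_i\circ\bar U_j$, where $0\le i,j\le2$;
\item[(iii)] the eight maps $r$ and $\tau\circ r$, where $r$ is one of
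\[
(x\land y,\ y\lor x),\quad (y\land x,\ x\lor y),\quad (x\land y\land x,\ x\lor y\lor x),\quad (y\land x\land y,\ y\lor x\lor y).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the class of right handed members. It is self-dual, contains $R$ and all distributive lattices, and is closed under adjoining $0$ and $1$.

We first show that in $\mathcal K$ a term is determined by its class and colour. By Lemma \ref{basic}(ii) and symmetry, $xy+x$ commutes with $y$. So $xy+x+y=y+x$ holds in $\mathcal K$, and so does the dual identity $m_xj_y=m_y$. Hence $m_xj=m_yj$ holds in $\mathcal K$ for all $j\in J$. By (F3), terms in $M$ of equal colour agree in $\mathcal K$. If $a,a'\in X$ have equal colour, it follows that $ya=ya'$ in $\mathcal K$. Since $y+a=j_y=y+a'$, cancellation gives $a=a'$. The classes $J$ and $Y$ are treated in the same way.

Thus there are four pairs of each type. By Lemma \ref{zeroone}, the types $(X,X)$, $(X,M)$, $(M,X)$ and $(M,M)$ have the same solutions as in Theorem \ref{rh}. For type $(X,Y)$, idempotency on $R$ leaves $U_0,U_1,U_2$.

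Let $C$ be obtained by adjoining $E(P_2)$ to $P_2$. It is cancellative, since $C/\DD$ is a chain. It is also distributive. Indeed, both sides of the first law in \eqref{dist} equal $uw$ if $v\preceq u$, and they equal $w$ if $u\prec v$ and $w\preceq v$. If $u\prec v\prec w$, both equal the flag $(uw,w)$. The second law is checked dually.

For type $(Y,X)$, Lemma \ref{inv} applied to $C$ excludes the colours $(x,y)$. The other three pairs are $\tau$, $\tau\circ U_1$ and its flip $\tau\circ U_2$, and these are solutions by Proposition \ref{sd}. For type $(M,J)$, Lemma \ref{inv} excludes $(yx,y+x)$. The pair $(xy,x+y)$ fails at the triple $(0,x,y)$ of $R\cup\{0\}$, as observed in \cite{CV}. The pairs $(xy,y+x)$ and $(yx,x+y)$ are solutions by the result of \cite{CV} quoted above. Their duals, of type $(J,M)$, are obtained by exchanging the two components. Lemma \ref{red} now gives the stated list.
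\end{proof}

The total is again $56$, although the list is different. The $25$ maps in part (b) of the Main Theorem collapse to nine, and $16$ further solutions appear.

Skew lattices of idempotents in a ring, with the product as meet and with the join $x+y-xy$ or $x+y+yx-xyx-yxy$ computed in the ring, are distributive and cancellative (see \cite{L1,L3}). So we obtain the following.

\begin{corollary}
Each map listed in Theorem \ref{dc} is a solution on every such skew lattice in a ring.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{ACM} A.L. Agore, A. Chirvasitu, G. Militaru, A categorical approach to the set-theoretic Yang-Baxter equation, arXiv:2610.15347.
\bibitem{CKLS} K. Cvetko-Vah, M. Kinyon, J. Leech, M. Spinks, Cancellation in skew lattices, Order 28 (2011) 9--32.
\bibitem{CP} K. Cvetko-Vah, J. Pita Costa, On the update operation in skew lattices, J. Appl. Logics 5 (2018).
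\bibitem{CV} K. Cvetko-Vah, C. Verwimp, Skew lattices and set-theoretic solutions of the Yang-Baxter equation, J. Algebra 542 (2020) 65--92; arXiv:1907.03440.
\bibitem{Dr} V.G. Drinfeld, On some unsolved problems in quantum group theory, in: Quantum Groups, Lecture Notes in Math. 1510, Springer, 1992, 1--8.
\bibitem{It} T. Ito, The classification of Wada-type representations of braid groups, J. Pure Appl. Algebra 217 (2013); arXiv:1105.2633.
\bibitem{Le} V. Lebed, Cohomology of idempotent braidings with applications to factorizable monoids, Internat. J. Algebra Comput. 27 (2017) 421--454.
\bibitem{L1} J. Leech, Skew lattices in rings, Algebra Universalis 26 (1989) 48--72.
\bibitem{L2} J. Leech, The geometric structure of skew lattices, Trans. Amer. Math. Soc. 335 (1993) 823--842.
\bibitem{L3} J. Leech, Noncommutative Lattices: Skew Lattices, Skew Boolean Algebras and Beyond, University of Primorska Press, Koper, 2020.
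\bibitem{Wa} M. Wada, Group invariants of links, Topology 31 (1992) 399--406.
\end{thebibliography}

\end{document}
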